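# Undominated committees and proportional representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether a committee elected from ranked ballots can be proportional while leaving few voters who prefer a common outsider to all its members. Without proportionality, their share can be kept below $4.911/k$ for $k$ seats. We show that Rank-PJR+ destroys this guarantee, which answers a question of Zilberstein, Martins and Berker. The axiom can force a share of about one quarter under the Hare quota, and a share arbitrarily close to one under the Droop quota, however many seats there are. Proportionality for solid coalitions behaves differently: every election with at least five candidates has a Condorcet winning set of five that satisfies it under the Hare quota.

## 1 Introduction

Two requirements are commonly placed on a committee chosen from ranked ballots. The first goes back to Dummett (1984): a sufficiently large group of like-minded voters should be represented. Its classical form is proportionality for solid coalitions (henceforth, PSC). Brill and Peters (2023) strengthened PSC to Rank-PJR+, which also protects groups whose members agree only in part.

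The second requirement goes back to Elkind, Lang and Saffidine (2015): few voters should prefer the same outsider to every member of the committee. We call the largest such share of voters the *opposition* to the committee. A committee with opposition below one half is a Condorcet winning set. Song, Nguyen and Lin (2026) (henceforth, SNL) proved that five seats always suffice for a Condorcet winning set, and that $k$ seats suffice for opposition at most $4.911/k$.

Each requirement can always be met on its own. Zilberstein, Martins and Berker (2026) asked whether Rank-PJR+ can always be satisfied without sacrificing the optimal worst-case guarantee on opposition. They also asked which other axioms leave that guarantee unchanged.

One might expect no conflict, since both requirements spread the seats over the electorate. Consider, however, the following election with two seats and 101 voters. Each dot is a different candidate, and the unlisted parts of the rankings are arbitrary.

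| Block | Voters | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $V_1$ | 33 | $a$ | $e_1$ | · | · | · | · | · | · | · | · |
| $V_2$ | 1 | · | $e_1$ | · | $e_2$ | · | · | · | · | · | · |
| $V_3$ | 33 | · | · | · | $e_2$ | $a$ | $e_3$ | · | · | · | · |
| $V_4$ | 1 | · | · | · | · | · | $e_3$ | · | $e_4$ | · | · |
| $V_5$ | 33 | · | · | · | · | · | · | · | $e_4$ | $a$ | · |

Under the Droop quota, 34 voters who share a candidate among their first $r$ choices must see a committee member among the first $r$ choices of one of them. The group $V_2\cup V_3$ claims one seat with $r=4$, and $V_4\cup V_5$ claims the other with $r=8$. Thus $a$ is not elected.

The claim of $V_1\cup V_2$ then forces the first seat into the first two choices of $V_2$. That member does nothing for $V_3\cup V_4$, whose claim forces the second seat into the first six choices of $V_4$. As a result, 99 of the 101 voters prefer $a$ to both members. By contrast, the opposition to $\{a,e_1\}$ is at most $34/101$.

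This paper shows that the conflict persists for large committees, and that it is absent under PSC in the sense that a vanishing guarantee survives. Let
$$\beta_k=\min_{0\le x\le1}\big(x+(1-x)^k\big)=1-(k-1)k^{-k/(k-1)}\qquad(k\ge2).$$
This is SNL's bound for small committees. The sequence is nonincreasing, $\beta_5<0.466$, and $\beta_k\le(1+\ln k)/k$. Our results on the worst-case opposition are as follows.

| Axiom | Hare quota | Droop quota |
|---|---|---|
| PSC | at most $\beta_k$ | at most $(1+k\beta_k)/(k+1)$ |
| Rank-PJR+ | at least $\lfloor k/2\rfloor/(2k)$ | arbitrarily close to $1$ |

The second row holds even for the weaker axiom Rank-JR. It answers the first question negatively for every $k\ge20$ under the Hare quota, and for every $k\ge2$ under the Droop quota. The first row shows that SNL's bound $\beta_k$, and with it the five-candidate theorem, holds unchanged under Hare PSC.

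We prove the positive result by making seats divisible. PSC is implied by a bipartite matching constraint between seats and candidates. A fixed point of the divisible problem controls the opposition, and it can be rounded within this constraint. As an application, we determine how many spare seats repair Rank-PJR+. With $s$ spare seats and $k\ge2s+2$, the optimal guarantee has order $1/(s+1)$, whatever the value of $k$.

### 1.1 Related literature

Opposition is the quantity behind the local stability of Aziz et al. (2017). Jiang, Munagala and Wang (2020) proved the first bound of order $1/k$. Charikar et al. (2025) showed that six candidates suffice for a Condorcet winning set, and SNL reduced the number to five. See Charikar, Ramakrishnan and Wang (2026) for an exposition, and Colinot and Newman (2026) for another proof of the bound $4.911/k$. Whether four candidates suffice is open; see Karabekyan and Karpov (2026). None of these bounds imposes a proportionality axiom, and we know of no earlier bound that does and tends to zero with $k$.

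Our positive result takes two ideas from SNL: a lottery defines a threshold on each ballot, and independent draws from the lottery reach most thresholds. The new element is that each seat has its own menu and its own lottery. Lemma 2 shows that this restriction costs nothing in the bound.

The budget procedures below follow the expanding approvals rule of Aziz and Lee (2020) and its analysis by Brill and Peters (2023). Building a PSC committee from small solid coalitions upward also appears in Aziz and Lee (2022). Rank-JR is studied by Kellerhals and Peters (2024).

Section 2 gives the model and the two main theorems. Section 3 explains the method. Section 4 treats spare seats. The Appendix contains the proofs.

## 2 Model

### 2.1 Preliminaries

There is a set $N$ of $n$ voters, a finite set $C$ of candidates, and a number $k\le|C|$ of seats. Each voter $v$ has a strict ranking $\succ_v$ of $C$. We write $\mathrm{top}_r(v)$ for the set of her first $r$ choices and call it a *top segment* of $v$. A *committee* is a nonempty subset of $C$.

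**Definition 1.** The **opposition** to a committee $W$ is
$$\mathrm{opp}(W)=\frac1n\max_{a\in C}\big|\{v\in N: a\succ_v w\text{ for all }w\in W\}\big|.$$

We use the following result as a benchmark and in Section 4.

**Theorem A** (SNL). For every $k\ge2$, every election has a committee of at most $k$ candidates with opposition at most $\min\{\beta_k,\,4.911/k\}$.

### 2.2 Proportionality

Let $\ell$ be a positive integer. A group $S\subseteq N$ is **$\ell$-large** under the *Hare quota* if $|S|\ge\ell n/k$. It is $\ell$-large under the *Droop quota* if $|S|>\ell n/(k+1)$. In both cases $\ell\le k$. Each axiom below has a Hare version and a Droop version.

**Definition 2.** A committee $W$ satisfies **PSC** if $|W\cap T|\ge\min\{\ell,|T|\}$ whenever $T$ is a top segment of every voter in an $\ell$-large group.

**Definition 3.** A committee $W$ satisfies **Rank-PJR+** if, for every $r$ and every $\ell$-large group $S$,
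$$\bigcap_{v\in S}\mathrm{top}_r(v)\not\subseteq W\quad\Longrightarrow\quad\Big|W\cap\bigcup_{v\in S}\mathrm{top}_r(v)\Big|\ge\ell .$$
It satisfies **Rank-JR** if this holds for $\ell=1$.

Rank-PJR+ implies Rank-JR. It also implies PSC, as one sees by taking $r=|T|$. We use Rank-JR in the following form: if a 1-large group shares a candidate among its first $r$ choices, then $W$ meets $\bigcup_{v\in S}\mathrm{top}_r(v)$.

### 2.3 Existence and impossibility theorems

**Theorem 1.** Let $k\ge2$. Every election has

1. a committee of size $k$ that satisfies Hare PSC and has opposition at most $\beta_k$;
2. a committee of size $k$ that satisfies Droop PSC and has opposition at most $(1+k\beta_k)/(k+1)$.

Since $\beta_5<0.466$ and $(1+7\beta_7)/8<0.458$, a Condorcet winning set satisfying PSC exists for every $k\ge5$ under the Hare quota, and for every $k\ge7$ under the Droop quota.

**Theorem 2.** Let $k\ge2$.

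1. For every $\varepsilon>0$, there is an election in which every size-$k$ committee satisfying Droop Rank-JR has opposition greater than $1-\varepsilon$.
2. There is an election with $2k$ voters in which every size-$k$ committee satisfying Hare Rank-JR has opposition at least $\lfloor k/2\rfloor/(2k)$.

Compare this with Theorem A. We have $\beta_k<1$ for all $k\ge2$, and $\lfloor k/2\rfloor/(2k)\ge5/k$ for all $k\ge20$. In these ranges Rank-PJR+ therefore sacrifices the optimal guarantee, whatever its exact value may be. The loss is a factor of order at least $k$.

Three matters remain open. Theorem 2 does not decide the question under the Hare quota for $k<20$, and we do not claim that the constant $1/4$ is optimal. We also do not know whether the bound $(1+\ln k)/k$ under PSC can be improved to $O(1/k)$.

## 3 Method

Sections 3.1 and 3.2 describe the proof of Theorem 1. Section 3.3 gives the construction behind Theorem 2, and Section 3.4 compares the two on an example.

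### 3.1 Seats and menus

Give each voter a budget $b$, where
$$b=\frac kn\quad\text{(Hare)},\qquad b=\frac{k+1}{n+1/k}\quad\text{(Droop)}.$$
The total budget $B=nb$ satisfies $k\le B<k+1$. Every $\ell$-large group has total budget at least $\ell$. For the Droop quota this follows from $(k+1)|S|\ge\ell n+1\ge\ell(n+1/k)$.

A *transversal* of a list of sets $T_1,\dots,T_j$ is a set of distinct candidates $c_1,\dots,c_j$ with $c_g\in T_g$ for each $g$. Call $v$ a *supporter* of $T$ if $T$ is a top segment of $v$.

Start with an empty list, and examine the nonempty sets $T\subseteq C$ in order of nondecreasing size. For each $T$, repeat the following step as long as possible.

> If the supporters of $T$ have at least one unit of budget left in total, and the list with $T$ appended has a transversal, then append $T$ and charge these supporters one unit in total.

Each entry of the list is a **seat** $g$, and its set $T_g$ is the seat's **menu**. Let $z_{gv}\ge0$ be the amount that voter $v$ pays for seat $g$. By construction,
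$$\sum_v z_{gv}=1,\qquad \sum_g z_{gv}\le b,\qquad z_{gv}>0\ \Longrightarrow\ T_g\text{ is a top segment of }v.\tag{3.1}$$

**Lemma 1.** The procedure creates exactly $k$ seats. Their menus have a transversal, and every transversal satisfies PSC.

The last property in (3.1) is what makes PSC tractable. However seat $g$ is filled, a voter who paid for it can prefer an outsider to the committee only if that outsider is on the menu $T_g$.

### 3.2 Divisible seats

Now let each seat be divided among the candidates on its menu. Seat $g$ is described by a probability distribution $y_g$ on $T_g$. Put $y=\sum_g y_g$, a measure on $C$ of total mass $k$. Let
$$Y_v(a)=y(\{c: c\succeq_v a\})$$
be the mass that $v$ ranks at or above $a$. A voter with small $Y_v(a)$ would gain much from electing $a$. The next lemma bounds the money that such voters have paid toward seats able to elect $a$.

**Lemma 2.** For every $\lambda\in(0,k)$ and $\delta>0$, there are distributions $y_1,\dots,y_k$ such that, for every $a\in C$,
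$$\sum_{g:\,a\in T_g}\ \ \sum_{v:\,Y_v(a)\le\lambda}z_{gv}\ \le\ \lambda+\delta .$$

To return to indivisible seats, we let each seat draw a candidate independently. Several seats may draw the same candidate. The next lemma fills the vacancies without dismissing anyone.

**Lemma 3.** For any $c_1\in T_1,\dots,c_k\in T_k$, not necessarily distinct, some transversal of the menus contains $\{c_1,\dots,c_k\}$.

### 3.3 Chains

Under Rank-JR, the way one claim is met affects the claims that overlap it. We use this to pass a bad choice along a path.

A **chain** consists of blocks of voters $V_1,\dots,V_h$, *link* candidates $e_1,\dots,e_{h-1}$, and a *challenger* $a$. Voters in a block have the same ranking, so we write $\mathrm{top}_r(V_i)$. Fix $R\ge2h$. The first $R$ positions are filled as follows.

- The blocks $V_i$ and $V_{i+1}$ both rank $e_i$ in position $2i$.
- For odd $i$, the block $V_i$ ranks $a$ in position $2i-1$.
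- Every other position holds a *filler*, a candidate who appears in the first $R$ positions of no other block.

The remaining candidates follow in any order. For $1\le i\le h-1$, let
$$B_i=\mathrm{top}_{2i}(V_i)\cup\mathrm{top}_{2i}(V_{i+1}).$$
If $V_i\cup V_{i+1}$ is 1-large, then every Rank-JR committee meets $B_i$.

For even $i$, the set $B_i$ consists of $e_{i-1}$, $e_i$, and some fillers of $V_i$ and $V_{i+1}$. Hence the sets $B_i$ with even $i$ are pairwise disjoint, and none contains $a$.

**Lemma 4.** Suppose that $W$ meets every $B_i$, that $|W\cap B_i|=1$ for every even $i$, and that $a\notin W$. Then every voter in an odd-numbered block prefers $a$ to all members of $W$.

Under the Droop quota, the even-numbered sets of a single chain use up all $k$ seats. Under the Hare quota, a chain leaves one seat free, and that seat could go to $a$. We therefore use two chains and tie their last blocks together with one more claim. Only one free seat remains, and it cannot help both chains.

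### 3.4 Illustrative example

The election in the Introduction is a chain with $h=5$ and $R=10$. The sets $B_2$ and $B_4$ use both seats, so Lemma 4 gives the 99 opposing voters.

The committee $\{a,e_1\}$ violates Droop Rank-JR, because it misses $B_2$. It does satisfy Droop PSC. A 1-large group contains voters from two blocks, one of them odd-numbered. A common top segment of the group contains a filler, so it extends beyond position 10 and contains $a$. A 2-large group has at least 68 voters and therefore meets $V_1$ or $V_2$, so its common top segments also contain $e_1$.

## 4 Application

Suppose that a body guarantees proportionality for $k$ seats but may appoint up to $s$ further members. The axioms keep the Hare quota $n/k$, while the committee may have $k+s$ members. The next theorem shows that, in the worst case, the order of the guarantee depends on the spare seats alone.

**Theorem 3.** Let $s\ge0$.

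1. For every election and every committee $P$ with $|P|\le s+1$, some committee $W$ with $|W|\le k+s$ satisfies Rank-PJR+ for the quota $n/k$ and has $\mathrm{opp}(W)\le\mathrm{opp}(P)$.
2. If $k\ge2s+2$, there is an election in which every committee $W$ with $|W|\le k+s$ that satisfies Rank-JR for the quota $n/k$ has
$$\mathrm{opp}(W)\ge\frac1{2k}\Big\lfloor\frac{k}{2s+2}\Big\rfloor\ge\frac1{8(s+1)}.$$

Together with Theorem A, this places the optimal guarantee between $1/(8(s+1))$ and $4.911/(s+1)$ for all $k\ge2s+2$. Four spare seats always suffice for a Condorcet winning set that satisfies Rank-PJR+. Opposition $O(1/k)$ requires a number of spare seats proportional to $k$.

## 5 Appendix

### 5.1 Proofs of the lemmata

*Proof of Lemma 1.* The list has a transversal at every stage. Each seat costs one unit and $B<k+1$, so at most $k$ seats are created.

The last set examined is $C$, which every voter supports. Suppose that there are fewer than $k$ seats at some point of this last stage. Then at least one unit of budget remains. A transversal of the current list omits some candidate, since $k\le|C|$. So $C$ is appended. Hence the procedure ends with exactly $k$ seats.

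Let $W=\{c_1,\dots,c_k\}$ be a transversal, with $c_g\in T_g$. Let $T$ be a top segment of every voter in an $\ell$-large group. Consider the moment when the procedure finishes with $T$, and let $G$ be the set of seats created by then. There are two possible reasons for stopping.

(i) The supporters of $T$ have less than one unit left. They started with at least $\ell$ units, so they have paid more than $\ell-1$. Each seat costs one unit, so they have contributed to at least $\ell$ seats in $G$. The menu of such a seat is a top segment of a supporter of $T$ and has size at most $|T|$. It is therefore a subset of $T$. Thus $|W\cap T|\ge\ell$.

(ii) The list $(T_g)_{g\in G}$ with $T$ appended has no transversal. Then $T\subseteq\{c_g:g\in G\}$, since any other element of $T$ would complete one. Thus $T\subseteq W$.

In both cases $|W\cap T|\ge\min\{\ell,|T|\}$. ∎

*Proof of Lemma 2.* Let $\psi:\mathbb R\to[0,1]$ be continuous and nonincreasing, with $\psi(x)=1$ for $x\le\lambda$ and $\psi(x)=0$ for $x\ge\lambda+\delta$. Given $(y_1,\dots,y_k)$, define the score
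$$H(a)=\sum_{g:\,a\in T_g}\ \sum_v z_{gv}\,\psi(Y_v(a)).$$
It suffices to find distributions for which $H(a)\le\lambda+\delta$ for all $a$.

Map each profile $(y_1,\dots,y_k)$ to the set of profiles in which every seat $g$ puts all its mass on maximizers of $H$ over $T_g$. The score is continuous in the profile. So this correspondence has a closed graph and nonempty convex values, on a product of simplices. By Kakutani's theorem it has a fixed point. Fix one.

For each voter $v$, the candidates with $\psi(Y_v(a))>0$ form a top segment or the empty set. The mass of this set is less than $\lambda+\delta$. Hence
$$\sum_a y(a)\,\psi(Y_v(a))\le\lambda+\delta .\tag{5.1}$$

Let $M=\max_{a\in C}H(a)$, and assume $M>0$, as otherwise there is nothing to prove. Let $A$ be the set of candidates with score $M$, and let $G=\{g:T_g\cap A\neq\emptyset\}$. Then $G$ is nonempty.

A seat in $G$ puts all its mass on $A$, because its menu contains a global maximizer. A seat outside $G$ puts no mass on $A$. Thus $y(A)=|G|$. Moreover, only seats in $G$ contribute to the scores of candidates in $A$. By (5.1) and (3.1),
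$$M|G|=\sum_{a\in A}y(a)H(a)\le\sum_{g\in G}\sum_v z_{gv}\sum_a y(a)\,\psi(Y_v(a))\le(\lambda+\delta)|G|.$$
Therefore $M\le\lambda+\delta$. ∎

*Proof of Lemma 3.* Consider the bipartite graph that joins each seat to the candidates on its menu. Match each distinct candidate among $c_1,\dots,c_k$ to one seat $g$ at which it occurs as $c_g$. By Lemma 1, the graph has a matching of size $k$. So any smaller matching has an augmenting path, and augmenting keeps every matched candidate matched. Repeating this gives the required transversal. ∎

*Proof of Lemma 4.* We show by induction that $W\cap\mathrm{top}_{2i-1}(V_i)=\emptyset$ for every odd $i\le h$. This proves the lemma, because $V_i$ ranks $a$ in position $2i-1$. For $i=1$, the set in question is $\{a\}$, and $a\notin W$.

Suppose the claim holds for an odd $i$ with $i+2\le h$. The only element of $\mathrm{top}_{2i}(V_i)$ outside $\mathrm{top}_{2i-1}(V_i)$ is $e_i$, which lies in $\mathrm{top}_{2i}(V_{i+1})$. Since $W$ meets $B_i$, it has a member $w\in\mathrm{top}_{2i}(V_{i+1})$. This member is $e_i$ or a filler of $V_{i+1}$. It belongs to $B_{i+1}$, so it is the only member of $W$ in $B_{i+1}$.

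The set $\mathrm{top}_{2i+2}(V_{i+2})$ is contained in $B_{i+1}$. It consists of $e_{i+1}$ and fillers of $V_{i+2}$, so it does not contain $w$. Hence it is disjoint from $W$. Position $2i+3$ of $V_{i+2}$ holds $a\notin W$. The claim follows for $i+2$. ∎

### 5.2 Proof of Theorem 1

Construct the seats of Section 3.1, and let $z_v=\sum_g z_{gv}$. Then $z_v\le b$ and $\sum_v z_v=k$. Let $x=1-k^{-1/(k-1)}\in(0,1)$, so that $x+(1-x)^k=\beta_k$. Fix $\delta>0$, and take the distributions given by Lemma 2 for $\lambda=kx$.

Let $U_v$ be the smallest top segment of $v$ with mass greater than $\lambda$. It exists because $y(C)=k>\lambda$. Draw $c_g$ from $y_g$, independently for each seat. Say that $v$ is *missed* if no drawn candidate lies in $U_v$. By the inequality of arithmetic and geometric means,
$$\Pr[v\text{ is missed}]=\prod_g\big(1-y_g(U_v)\big)\le\Big(1-\frac{y(U_v)}k\Big)^k\le(1-x)^k .$$
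Hence some outcome of the draws satisfies
$$\sum_{v\text{ missed}}z_v\le k(1-x)^k .\tag{5.2}$$
Fix such an outcome. By Lemma 3, a transversal $W$ contains all the drawn candidates. By Lemma 1, $W$ has size $k$ and satisfies PSC.

Let $a\in C$, and let $S$ be the set of voters who prefer $a$ to all members of $W$. Take a voter $v\in S$ who is not missed. We make two observations.

- She ranks $a$ strictly above some element of $U_v$. By the minimality of $U_v$, we have $Y_v(a)\le\lambda$.
- If $z_{gv}>0$, then $T_g$ is a top segment of $v$ that contains a member of $W$. She ranks $a$ above that member, so $a\in T_g$.

Thus her whole payment $z_v$ is counted in the sum of Lemma 2. Combining that lemma with (5.2) gives
$$\sum_{v\in S}z_v\le kx+\delta+k(1-x)^k=k\beta_k+\delta .$$
The unspent budgets $b-z_v$ are nonnegative and sum to $B-k$. Therefore $b|S|\le k\beta_k+\delta+B-k$. Dividing by $B=nb$ and maximizing over $a$, we obtain
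$$\mathrm{opp}(W)\le1-\frac kB(1-\beta_k)+\frac\delta B .$$

The menus do not depend on $\delta$ and have finitely many transversals. So one transversal satisfies this inequality with $\delta=0$. Under the Hare quota $B=k$, and the bound is $\beta_k$. Under the Droop quota $B<k+1$, and the bound is at most $(1+k\beta_k)/(k+1)$. ∎

### 5.3 Proof of Theorem 2

*Part 1.* Take one chain with $h=2k+1$ blocks. Each odd-numbered block has $p$ voters and each even-numbered block has one voter, so $n=(k+1)p+k$. Two consecutive blocks contain $p+1>n/(k+1)$ voters. They are therefore 1-large under the Droop quota.

A Rank-JR committee $W$ meets every $B_i$. The $k$ sets $B_2,B_4,\dots,B_{2k}$ are disjoint and avoid $a$. If $|W|=k$, then $W$ has exactly one member in each of them, and $a\notin W$. By Lemma 4,
$$\mathrm{opp}(W)\ge\frac{(k+1)p}{(k+1)p+k},$$
which exceeds $1-\varepsilon$ for large $p$.

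*Part 2.* We prove the more general statement in Theorem 3(2). The present claim is the case $s=0$.

Let $k\ge2s+2$. Write $k=t_1+\dots+t_{2s+2}$ with integers $t_j\ge\lfloor k/(2s+2)\rfloor\ge1$. Take $2s+2$ chains with disjoint sets of voters, links, challengers and fillers, and with $R=4k$. Chain $j$ has $2t_j$ blocks of one voter each, and its challenger is $a_j$. Then $n=2k$, so any two voters form a 1-large group.

Group the chains into $s+1$ pairs. For each pair, the last voters of the two chains rank a new common candidate in position $R$, in place of a filler. Let $D$ be the union of the first $R$ choices of these two voters. This change affects no set $B_i$, and Lemma 4 still applies to each chain.

The last block of a chain is even-numbered. So $D$ consists of the new candidate, the last link of each of the two chains, and fillers of the two last voters. In chain $j$, the sets $B_i$ with even $i$ are $B_2,\dots,B_{2t_j-2}$, and they involve neither the last link nor the last voter.

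It follows that the even-numbered sets $B_i$ of all chains, together with the $s+1$ sets $D$, are pairwise disjoint and contain no challenger. Their number is
$$\sum_j(t_j-1)+(s+1)=k-s-1 .$$

Let $W$ satisfy Rank-JR, with $|W|\le k+s$. Then $W$ meets each of these sets. Mark one member of $W$ in each. At most $(k+s)-(k-s-1)=2s+1$ members are unmarked.

Let $Z_j$ be the union of $\{a_j\}$ and the even-numbered sets $B_i$ of chain $j$. The $2s+2$ sets $Z_j$ are disjoint, so one of them contains no unmarked member. For this chain, $a_j\notin W$, and each even-numbered $B_i$ contains exactly one member of $W$. Rank-JR also implies that $W$ meets every $B_i$ of the chain. By Lemma 4, its $t_j$ odd-numbered voters prefer $a_j$ to all members of $W$. Hence
$$\mathrm{opp}(W)\ge\frac{t_j}{2k}\ge\frac1{2k}\Big\lfloor\frac k{2s+2}\Big\rfloor\ge\frac1{8(s+1)},$$
where the last step uses $\lfloor u\rfloor\ge u/2$ for $u\ge1$. ∎

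### 5.4 Proof of Theorem 3

Part 2 was proved in Section 5.3. For part 1, we run the expanding approvals rule with one exceptional purchase. Each voter has budget $k/n$, and $W$ is initially empty. In round $r=1,\dots,|C|$, do the following.

(a) Suppose that no exceptional purchase has been made, and that some voter $v$ with positive budget has a candidate $p\in P\setminus W$ in $\mathrm{top}_r(v)$. Add $p$ to $W$, and charge $v$ the smaller of $1$ and her remaining budget. This is the exceptional purchase.

(b) While some $c\notin W$ is among the first $r$ choices of voters who together hold at least one unit, add $c$ to $W$ and charge those voters one unit in total.

After the last round, add the rest of $P$ to $W$ if the exceptional purchase was made.

*Size.* Without the exceptional purchase, $|W|\le k$. With it, less than $k$ units are available for step (b). That step then adds at most $k-1$ candidates, and $|W|\le k-1+|P|\le k+s$.

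*Proportionality.* Let $S$ be $\ell$-large, and suppose that all its voters have a candidate $c\notin W$ among their first $r$ choices. At the end of round $r$, the group holds less than one unit, since $c$ was not added. It has therefore spent more than $\ell-1$ units. All this money went to members of $W$ in $\bigcup_{v\in S}\mathrm{top}_r(v)$, and each member collects at most one unit. So there are at least $\ell$ such members.

*Opposition.* It suffices to show that each voter $v$ ranks some member of $W$ at least as high as her favorite member $p$ of $P$. This is clear if the exceptional purchase was made, because then $P\subseteq W$. Otherwise, let $r$ be the position of $p$ in her ranking. Step (a) did not apply in round $r$. So at the start of that round, either $p$ was already in $W$ or $v$ had no budget left. In the latter case she had paid for a member of $W$ among her first $r-1$ choices. Thus $\mathrm{opp}(W)\le\mathrm{opp}(P)$. ∎
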